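\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\cR}{\mathcal R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ggm}{G/\Gamma}

\begin{document}

\title{Explicit divergent trajectories on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
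\subjclass[2020]{Primary 37A17; Secondary 11J13, 11J70, 22E40.}
\keywords{homogeneous dynamics, divergent trajectory, affine Weyl group}

\begin{abstract}
On every noncompact irreducible arithmetic quotient we give a closed formula for a point whose trajectories under all one parameter subgroups of a maximal $\QQ$-split torus are divergent on average, although no rational vector is contracted. In higher rank, its trajectories along the walls of the positive Weyl chamber are divergent. For Chevalley groups we locate all returns of the torus orbit to compact sets, which extends Lambert's continued fraction to higher rank. As a corollary we obtain explicit singular matrices of every size other than $1\times1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a connected almost $\QQ$-simple algebraic group of $\QQ$-rank $r\ge1$, let $G=\bG(\RR)^\circ$ and let $\Gamma<G$ be an arithmetic lattice. We fix a maximal $\QQ$-split torus $\mathbf S$ and put $A=\mathbf S(\RR)^\circ$ and $\La=\mathrm{Lie}(A)$. A right invariant Riemannian metric on $G$ gives a distance on $\ggm$, and $o$ denotes the identity coset. Let $Y\in\La$ be nonzero. The trajectory $\{\exp(tY)x:t\ge0\}$ is \emph{divergent} if $\dist(\exp(tY)x,o)\to\infty$. It is \emph{divergent on average} if the proportion of the time $[0,T]$ that it spends in any given compact set tends to zero. The orbit $Ax$ is \emph{divergent} if the map $a\mapsto ax$ is proper. Our purpose is to exhibit such trajectories by a closed formula.

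Much is known about how many of them there are. Guan and Shi \cite{GS} proved that the points which are divergent on average never form a set of full Hausdorff dimension, and so confirmed a conjecture of Cheung. In important cases the exact dimension has been found \cite{Ch,CC,DFSU,YZ}. Far less is known about which points they are. The trajectory of $g\Gamma$ diverges for an \emph{obvious} reason if $\exp(tY)gv\to0$ for a nonzero rational vector $v$ in a $\QQ$-representation of $\bG$, and then its distance from $o$ grows linearly. Beyond this case, the earlier work closest to ours is the following.
\begin{enumerate}
\item If $r=1$, all divergent trajectories are obvious \cite{Da}. If $r\ge2$, there are others \cite{Kh,Da,We,Ta}. They are made for the purpose, by an infinite sequence of choices or by prescribing a continued fraction as in \cite{Ro}.
\item For $\SL_2(\RR)/\SL_2(\ZZ)$, the expansion of Euler and Lambert
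\begin{equation}\label{eq;lambert}
\tanh(1/k)=[0;k,3k,5k,\dots]
\end{equation}
gives a trajectory which is divergent on average.
\item Osgood \cite{Os} and Galochkin \cite{Ga} studied a single linear form in values of a hypergeometric function ${}_0F_n$ and its derivatives. The bounds in \cite{Ga} are sharp up to a constant factor. This concerns one flow on $\SL_{n+1}(\RR)/\SL_{n+1}(\ZZ)$.
\item For the full diagonal group of $\SL_d(\RR)$, Shapira \cite{Sh17}, building on Cassels \cite{Ca}, found sequences of compact orbits which lose all their mass. Divergence on average of single orbits of this group is studied by Kim \cite{Ki}.
\end{enumerate}

We now define our point. Let $\Phi$ be the set of roots $\alpha$ of $\mathbf S$ for which $2\alpha$ is not a root. It is a reduced irreducible root system. Let $\bG_\Phi$ be the simply connected Chevalley group of type $\Phi$. By \cite[Th\'eor\`eme 7.2]{BT} there is a $\QQ$-homomorphism $\iota:\bG_\Phi\to\bG$ with finite kernel which maps the standard maximal torus onto $\mathbf S$. We use it to regard a Chevalley basis of $\mathrm{Lie}(\bG_\Phi)$ as a subset of $\mathrm{Lie}(G)$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, let $\alpha_0$ be the lowest root, and let $e_i$ be the basis vector belonging to $\alpha_i$. The sum
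\[
E=e_0+e_1+\dots+e_r
\]
is the cyclic element of Kostant \cite{Ko}. For $\SL_d$ it is the matrix of a cyclic permutation. Our main result is the following.

\begin{theorem}\label{t-main}
Let $k$ be a positive integer and let $x=\exp(E/k)\Gamma$.
\begin{enumerate}
\item For every nonzero $Y\in\La$ the trajectory of $x$ is divergent on average. Up to time $T$ it spends time $O(T/\log T)$ in any given compact set.
\item If $Y\ne0$ lies on the boundary of the positive Weyl chamber, then the trajectory is divergent. For a residual set of $Y\in\La$ it is not.
\item We have $\dist(\exp(H)x,o)\ll\log(2+|H|)$ for all $H\in\La$. In particular, none of these trajectories diverges for an obvious reason.
\item The orbit $Ax$ is not divergent. The limits of convergent sequences $a_nx$ with $a_n\to\infty$ in $A$ form a nonempty countable union of divergent $A$-orbits.
\end{enumerate}
\end{theorem}

By (4), the orbit $Ax$ is open but not closed in its closure, so this closure is not homogeneous. Other orbits of tori with nonhomogeneous closure are constructed in \cite{Mau,Sh11,To,WW}.

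For $\SL_d$ the result has a Diophantine meaning. Let $m,n\ge1$ and $d=m+n$. For $l\in\ZZ$ put
\[
c_l=\sum_{\nu\ge0,\ \nu\equiv l\ (\mathrm{mod}\ d)}\frac1{k^\nu\,\nu!}.
\]
Write the $m\times d$ matrix with entries $c_{b-a}$ ($1\le a\le m$, $1\le b\le d$) as $(M\mid M')$, where $M$ is square.

\begin{corollary}\label{cor;matrix}
Suppose that $m+n\ge3$. Then $M$ is invertible and $\Theta=M^{-1}M'$ is singular in the sense of Khintchine. More precisely, there are $\kappa,\kappa'>0$ with the following properties. For every large $Q$ the system
\[
\|\Theta\mathbf q+\mathbf p\|\le Q^{-n/m}(\log Q)^{-\kappa},\qquad0<\|\mathbf q\|\le Q
\]
has a solution $(\mathbf p,\mathbf q)\in\ZZ^m\times\ZZ^n$. On the other hand,
\[
\|\Theta\mathbf q+\mathbf p\|\ge\|\mathbf q\|^{-n/m}(\log\|\mathbf q\|)^{-\kappa'}
\]
for all integral $\mathbf p,\mathbf q$ with $\|\mathbf q\|$ large.
\end{corollary}

The case of one row or one column is within reach of the classical methods of \cite{Os,Ga}, and we claim no novelty for it. The first case beyond it, with $m=n=2$ and $k=1$, is
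\[
\frac1{1+\cosh1\cos1}
\begin{pmatrix}
-\sinh1\sin1&\sinh1\cos1-\cosh1\sin1\\
\sinh1\cos1+\cosh1\sin1&\sinh1\sin1
\end{pmatrix}.
\]

Theorem \ref{t-main} will be reduced to the case of Chevalley groups, where we describe the whole orbit. Let $h$ be the Coxeter number of $\Phi$. For a root $\alpha$, let $\hgt\alpha\in\ZZ$ be its height and $\alpha^\vee\in\La$ its coroot. We define
\begin{equation}\label{eq;xi}
\xi(p)=\sum_{\alpha\in\Phi}\ \sum_{\substack{0<j<\alpha(p)\\ j\equiv\hgt\alpha\ (\mathrm{mod}\ h)}}\log(kj)\,\alpha^\vee\quad(p\in\La),\qquad\cR=\xi(\La),
\end{equation}
and call $\cR$ the \emph{return set}. We choose the metric so that the norm on $\La$ is invariant under the Weyl group $W$, and write $d(H,\cR)$ for the distance from $H$ to $\cR$.

\begin{theorem}\label{thm;split}
Let $\bG=\bG_\Phi$, $\Gamma=\bG(\ZZ)$ and $x=\exp(E/k)\Gamma$. There are $c,C>0$ such that for all $H\in\La$
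\begin{equation}\label{eq;main}
c\,d(H,\cR)-C\le\dist(\exp(H)x,o)\le d(H,\cR)+C.
\end{equation}
Moreover, the conclusions of Theorem \ref{t-main} hold. For nonzero $Y$ on the boundary of the positive Weyl chamber, $\dist(\exp(tY)x,o)\asymp\log t$ as $t\to\infty$.
\end{theorem}

For $\SL_2$ the return set consists of $0$ and the points
\[
\pm\log\big(k\cdot3k\cdots(2l-1)k\big)\,\alpha^\vee\qquad(l\ge1),
\]
and \eqref{eq;main} reflects \eqref{eq;lambert}.

In higher rank we use the differential equation $sP'=(sE+B)P-PB$, with $B\in\La$, in place of a continued fraction algorithm. For a suitable $B$ it is a form of the rigid connection of Frenkel and Gross \cite{FG}. The affine Weyl group acts on these equations by gauge transformations which are well known in the theory of integrable systems, see e.g.~\cite{NY,BSZ}. At $s=-1/k$ the transformations belong to $\Gamma$, and they play the role of partial quotients.

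Two difficulties remain. The first is to bound the transformed solutions uniformly, since their power series have small denominators when $B$ is close to a root hyperplane. We do this in \S\ref{sec;gauge} by means of the monodromy. The second is to exclude returns far from $\cR$. For this we cover $\La$ by polytopes with vertices in $\cR$ in \S\ref{sec;return}, and show in \S\ref{sec;dist} that one rational flag stays bounded over each polytope. The picture may be seen as a slowly varying version of the periodic one in \cite{Ca,Sh17}. The last section deduces the statements on trajectories.

\section{Proof of Theorem \ref{t-main}}

In this section we derive Theorem \ref{t-main} and Corollary \ref{cor;matrix} from Theorem \ref{thm;split}. Throughout the paper, implied constants may depend on $G$, $\Gamma$, $k$, the metric, and any direction or compact set that has been fixed.

\begin{proof}[Proof of Theorem \ref{t-main}]
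Let $G'=\bG_\Phi(\RR)$, which is connected, and let $\Gamma'=\bG_\Phi(\ZZ)$. Since $\iota$ is defined over $\QQ$, the group $\Gamma_1=\Gamma'\cap\iota^{-1}(\Gamma)$ has finite index in $\Gamma'$. Consider the $G'$-equivariant maps
\[
G'/\Gamma'\longleftarrow G'/\Gamma_1\longrightarrow\ggm.
\]
The left one is a finite covering, and it changes the distance to the identity coset by a bounded amount. The right one is Lipschitz and has finite fibers. It is also proper, because $\Gamma$ meets the closed subgroup $\iota(G')$ in a lattice \cite[Theorem 1.13]{Ra}.

Thus (3) passes from $G'/\Gamma'$ to $\ggm$. The assertions (1), (2) and (4) pass in both directions along a proper equivariant map with finite fibers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor;matrix}]
Let $\bG=\SL_d$. The entries of $\exp(E/k)$ are $c_{b-a}$. This matrix is normal, and its eigenvalues $e^{z/k}$, where $z^d=1$, have positive real part. So its symmetric part is positive definite, and $M$ is invertible. Hence
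\[
\exp(E/k)=\begin{pmatrix}M&0\\ *&*\end{pmatrix}u,\qquad u=\begin{pmatrix}I_m&\Theta\\0&I_n\end{pmatrix}.
\]
Let $Y=\diag(nI_m,-mI_n)$. It lies on the boundary of the positive chamber because $d\ge3$. The conjugates of the first factor by $\exp(tY)$ are bounded for $t\ge0$. So by Theorem \ref{thm;split} the lattice $\Lambda_t=\exp(tY)u\ZZ^d$ is at distance $\asymp\log t$ from $\ZZ^d$.

Let $\delta_t$ be the smallest supremum norm of a nonzero vector of $\Lambda_t$. By Minkowski's second theorem, that distance is comparable to $\log(1/\delta_t)$ once it is large. Therefore there are $\kappa_1,\kappa_2>0$ with $t^{-\kappa_2}\le\delta_t\le t^{-\kappa_1}$ for large $t$.

The vectors of $\Lambda_t$ are $(e^{nt}(\Theta\mathbf q+\mathbf p),e^{-mt}\mathbf q)$. The upper bound at $e^{mt}=Q$ gives the first assertion. For the second, choose $t\asymp\log\|\mathbf q\|$ with $e^{mt}=2t^{\kappa_2}\|\mathbf q\|$. The lower bound then gives $\|\Theta\mathbf q+\mathbf p\|\ge e^{-nt}t^{-\kappa_2}$.
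\end{proof}

\section{Preliminary on the return set}\label{sec;return}

From now on we are in the setting of Theorem \ref{thm;split}. This section involves only the root system, and the standard facts that we use are in \cite{Bo}.

Let $\rho^\vee\in\La$ be defined by $\alpha(\rho^\vee)=\hgt\alpha$. Recall that $\hgt\alpha_0=1-h$, that $0<|\hgt\alpha|<h$ for all roots, and that $|\Phi|=rh$. We have
\begin{equation}\label{eq;coxeter}
\sum_{\alpha>0}\alpha(X)\alpha^\vee=hX\qquad(X\in\La).
\end{equation}
Indeed, the left side defines a self-adjoint operator which commutes with $W$. So it is a scalar, and its trace is $|\Phi|$.

By an \emph{affine root} we mean a function $j-\alpha$ on $\La$, where $\alpha\in\Phi$ and $j\equiv\hgt\alpha\pmod h$. Note that $j\ne0$. The zero sets of affine roots are the \emph{affine walls}, and the components of their complement are the \emph{alcoves}. The substitution $p=\rho^\vee-hq$ turns the affine walls into the usual hyperplanes $\alpha(q)\in\ZZ$. For $0\le i\le r$ put
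\[
\gamma_i=1-\alpha_i,\qquad\tau_i(p)=p+\gamma_i(p)\alpha_i^\vee.
\]
The alcove containing $0$ is the simplex $\Delta=\{\gamma_0>0,\dots,\gamma_r>0\}$, and the $\tau_i$ are the reflections in its faces. They generate the affine Weyl group $\widetilde W$, which permutes the affine roots and is transitive on alcoves. The only affine wall separating $\Delta$ from $\tau_i\Delta$ is $\{\gamma_i=0\}$.

Let $v$ be a vertex of an alcove $w\Delta$. There is a set $J\subset\{0,\dots,r\}$ with $r$ elements such that the alcoves with vertex $v$ are
\begin{equation}\label{eq;star}
ww'\Delta,\qquad w'\in\langle\tau_i:i\in J\rangle.
\end{equation}
There are at most $|W|$ of them, and the roots $\alpha_i$ with $i\in J$ are linearly independent.

The function $\xi$ takes a constant value $\xi(D)$ on each alcove $D$, and $\xi(\Delta)=0$. Since $\xi(p)=\xi((1-\epsilon)p)$ for small $\epsilon>0$, every point of $\cR$ is such a value. Suppose that $D$ and $D'$ are adjacent alcoves, and that the affine root $j-\alpha$ is positive on $D$ and negative on $D'$. Then
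\begin{equation}\label{eq;jump}
\xi(D')=\xi(D)+\log(k|j|)\,\alpha^\vee.
\end{equation}
In fact the sum \eqref{eq;xi} gains the term $(\alpha,j)$ if $j>0$, and loses the term $(-\alpha,-j)$ if $j<0$.

\begin{lemma}\label{lem;cover}
For a vertex $v$, let $Z_v$ be the convex hull of the points $\xi(D)$, where $D$ runs over the alcoves with vertex $v$. Then the polytopes $Z_v$ cover $\La$.
\end{lemma}

\begin{proof}
Consider the locally finite sum
\[
\Psi(p)=\sum_{\alpha\in\Phi}\ \sum_{j>0,\ j\equiv\hgt\alpha}\frac{|\alpha^\vee|^2}2\log(kj)\max\{\alpha(p)-j,0\}.
\]
It is affine on the closure of each alcove $D$, with gradient $\xi(D)$, and $\Psi(p)/|p|\to\infty$ as $p\to\infty$. So for $H\in\La$ the function $\Psi-\langle H,\cdot\rangle$ attains its minimum at some vertex $v$.

If $H\notin Z_v$, there is $X\in\La$ with $\langle\xi(D),X\rangle<\langle H,X\rangle$ for all alcoves $D$ with vertex $v$. Then the function is smaller at $v+\epsilon X$ than at $v$ for small $\epsilon>0$, which is impossible.
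\end{proof}

\begin{lemma}\label{lem;xi}
There are $c_0,C_0>0$ such that the following hold whenever $|p|\ge C_0$.
\begin{enumerate}
\item $\xi(p)=p\log|p|+O(|p|)$.
\item $\xi(wp)=w\xi(p)+O(\log|p|)$ for all $w\in W$.
\item $|\xi(p')-\xi(p)|\ge c_0\big(\min\{|p'-p|,|p|\}-C_0\big)\log|p|$ for all $p'\in\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(u)=h^{-1}\int_1^u\log(kz)\,dz$ for $u\ge1$, and $F(u)=0$ for $u\le1$. Comparing sums with integrals, we get
\[
\xi(p)=\sum_{\alpha\in\Phi}F(\alpha(p))\alpha^\vee+O(\log|p|).
\]
The main term is $W$-equivariant, which gives (2). We also have
\[
F(\alpha(p))=h^{-1}\max\{\alpha(p),0\}\log|p|+O(|p|),
\]
so (1) follows from \eqref{eq;coxeter}.

For (3), let $U$ be the span of the roots which do not vanish at a given $p\ne0$. Suppose that $\beta(p)=0$ and that $\beta$ is not orthogonal to a root $\alpha$ with $\alpha(p)\ne0$. Then $\beta$ is a multiple of $\alpha-s_\beta\alpha\in U$, where $s_\beta\in W$ is the reflection. So every root lies in $U$ or in $U^\perp$, and $U=\La^*$ by irreducibility. By compactness there is $\epsilon>0$ such that for all nonzero $p,q\in\La$ some root satisfies
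\[
\alpha(p)\ge2\epsilon|p|\qquad\text{and}\qquad|\alpha(q)|\ge\epsilon|q|.
\]

We apply this with $q=p'-p$, which we may assume to be nonzero. Every pair $(\beta,j)$ in \eqref{eq;xi} makes a nonnegative contribution to $\langle\xi(p')-\xi(p),q\rangle$. For the root $\alpha$ just found, at least $\epsilon h^{-1}\min\{|p|,|q|\}-1$ integers $j\equiv\hgt\alpha$ with $j\ge\epsilon|p|$ lie strictly between $\alpha(p)$ and $\alpha(p')$. Each of them contributes $\gg|q|\log|p|$. Now (3) follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop;sparse}
We have $d(H,\cR)\ll\log(2+|H|)$ for all $H\in\La$. There is $N$ such that, for all large $|H|$, the ball of radius $\log|H|$ about $H$ contains at most $N$ points of $\cR$.
\end{prop}

\begin{proof}
Let $H\in Z_v$. The affine walls through $v$ are bounded in number and have $|j|\ll|v|$. So $Z_v$ has diameter $O(\log(2+|v|))$ by \eqref{eq;jump}. By Lemma \ref{lem;xi}(1) we have $|v|\ll1+|H|$. This proves the first assertion.

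Suppose that $\xi(p)$ and $\xi(p')$ lie in the ball. Then $\log|p|\asymp\log|H|$ by Lemma \ref{lem;xi}(1), and so $|p'-p|\ll1$ by Lemma \ref{lem;xi}(3). On a set of bounded diameter $\xi$ takes a bounded number of values.
\end{proof}

\section{Gauge transformations}\label{sec;gauge}

In this section we show that the orbit returns to a fixed compact set at all times in $\cR$.

For Chevalley groups we refer to \cite{St}. Let $\Lg=\mathrm{Lie}(\bG(\CC))$, and let $f_i\in\Lg_{-\alpha_i}$ be determined by $[e_i,f_i]=\alpha_i^\vee$. Then $\exp(\ZZ f_i)\subset\Gamma$. For distinct $i,l\in\{0,\dots,r\}$ the difference $\alpha_l-\alpha_i$ is neither zero nor a root, so
\begin{equation}\label{eq;commute}
[f_i,e_l]=0.
\end{equation}
Let $\varphi_i:\SL_2\to\bG$ be the homomorphism belonging to $e_i,f_i$. For $z\in\CC^*$ put
\[
a_i(z)=\varphi_i\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},\qquad
n_i(z)=\varphi_i\begin{pmatrix}0&z\\-z^{-1}&0\end{pmatrix}.
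\]
Multiplying matrices of size two, we find $n_i(z)=a_i(z)n_i(1)=n_i(1)a_i(z)^{-1}$ and
\begin{equation}\label{eq;sl2}
\exp(-z^{-1}f_i)\exp(ze_i)=\exp(-ze_i)\,n_i(z).
\end{equation}
Let $K$ be the compact form of $\bG(\CC)$ given by the Chevalley basis. It contains $\exp(\ii\La)$ and the elements $n_i(\pm1)$. On each representation we use a $K$-invariant Hermitian norm, so that the weight spaces are orthogonal.

Put $\zeta=e^{2\pi\ii/h}$ and $\sigma=\exp(2\pi\ii\rho^\vee/h)$. Then $\Ad(\sigma)$ acts on $\Lg_\alpha$ by $\zeta^{\hgt\alpha}$, and its $\zeta$-eigenspace is spanned by $e_0,\dots,e_r$. We regard $\bG$ as a matrix group. For $B\in\La$, a \emph{$B$-solution} is a holomorphic map $P:\CC\to\bG(\CC)$ such that
\begin{gather}
P(0)=1,\qquad P(\zeta s)=\sigma P(s)\sigma^{-1},\label{eq;sym}\\
sP'(s)=(sE+B)P(s)-P(s)B.\label{eq;ode}
\end{gather}
For example, $\exp(sE)$ is a $0$-solution.

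\begin{lemma}\label{lem;gauge}
Let $P$ be a $B$-solution, let $0\le i\le r$ and put $b=\gamma_i(B)$. Then $b\ne0$, and
\[
\widetilde P(s)=\exp(-bs^{-1}f_i)\,P(s)\,n_i(s/b)^{-1}
\]
extends to a $\tau_i(B)$-solution.
\end{lemma}

\begin{proof}
By \eqref{eq;sym} we have $P'(0)=\sum_lz_le_l$ with $z_l\in\CC$. The linear term of \eqref{eq;ode} gives $\gamma_l(B)z_l=1$. Thus $b\ne0$ and $z_i=1/b$.

The map $R(s)=\exp(-sb^{-1}e_i)P(s)$ satisfies \eqref{eq;sym}. So near $0$ its logarithm is a convergent sum of terms in $s^j\La_\CC$ and in $s^j\Lg_\alpha$, where $j\ge1$ and in the second case $j\equiv\hgt\alpha\pmod h$. The term in $s\Lg_{\alpha_i}$ is absent. By \eqref{eq;sl2},
\[
\widetilde P(s)=\exp(-sb^{-1}e_i)\exp\big(\Ad(n_i(s/b))\log R(s)\big).
\]
The operator $\Ad(n_i(s/b))$ preserves $s^j\La_\CC$. It sends a term in $s^j\Lg_\alpha$ to a term of degree $j-\alpha(\alpha_i^\vee)$. This degree is the value of the affine root $j-\alpha$ at the point $\tau_i(0)\in\tau_i\Delta$. It is positive, because $j-\alpha$ is positive on $\Delta$ and differs from $\gamma_i$. So $\widetilde P$ is holomorphic at $0$, and $\widetilde P(0)=1$. By \eqref{eq;sl2}, each of the three factors defining $\widetilde P$ has the symmetry in \eqref{eq;sym}.

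It remains to verify the equation. Write $g=\exp(-bs^{-1}f_i)$ and $n=n_i(s/b)$. Using \eqref{eq;commute}, we obtain
\begin{align*}
g(sE+B)g^{-1}+sg'g^{-1}
&=sE+B+b\alpha_i^\vee+\frac bs\big(1-\alpha_i(B)-b\big)f_i\\
&=sE+\tau_i(B),\\
nBn^{-1}+sn'n^{-1}&=B-\alpha_i(B)\alpha_i^\vee+\alpha_i^\vee=\tau_i(B).
\end{align*}
These two identities give \eqref{eq;ode} for $\widetilde P=gPn^{-1}$ and $\tau_i(B)$.
\end{proof}

\begin{lemma}\label{lem;bounded}
There is a compact subset of $\bG(\CC)$ which contains $P(s)$ for all $|s|\le1$, all $B\in\widetilde W\cdot0$ and all $B$-solutions $P$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means contained in a compact set independent of $s$, $B$ and $P$. For $0\le\theta\le2\pi$ let
\[
U(\theta)=P(e^{\ii\theta}s)\exp(\ii\theta B)P(s)^{-1}.
\]
Then $U(0)=1$, and $U'=\ii(e^{\ii\theta}sE+B)U$ by \eqref{eq;ode}. Since $\ii B$ is skew-Hermitian, the derivative of $\log\|U(\theta)v\|$ is at most $\|E\|$ in absolute value for every vector $v\ne0$. So $U(\theta)$ is bounded, however large $B$ is.

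Taking $\theta=2\pi/h$ and using \eqref{eq;sym}, we see that
\[
P(s)\,t\,P(s)^{-1}=\sigma^{-1}U(2\pi/h),\qquad\text{where }t=\sigma^{-1}\exp(2\pi\ii B/h).
\]
The $\tau_i$ preserve the coroot lattice, so $B$ belongs to it and $t$ ranges over a finite set. The element $t$ acts on $\Lg_\alpha$ by $\zeta^{\alpha(B)-\hgt\alpha}$. This is not $1$, because $B$ lies on no affine wall.

Let $\mathbf N$ be the unipotent radical of the standard Borel subgroup. By the Iwasawa decomposition, $P(s)=\kappa ua$ with $\kappa\in K$, $u\in\mathbf N(\CC)$ and $a\in A$. Then $utu^{-1}t^{-1}$ is bounded. The map $u\mapsto utu^{-1}t^{-1}$ of $\mathbf N(\CC)$ has a polynomial inverse, since it induces the invertible map $1-\Ad(t)$ on each quotient of the filtration by height. Hence $u$ is bounded.

Finally, let $v$ be a nonzero vector in $\Lg_\alpha$. Then
\[
\Ad(P(e^{\ii\theta}s))v=e^{-\ii\theta\alpha(B)}e^{\alpha(\log a)}\Ad(U(\theta)\kappa u)v.
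\]
The mean of the left side over $\theta$ is $\Ad(P(0))v=v$. So $\alpha(\log a)$ is bounded below. As this holds for both $\alpha$ and $-\alpha$, the element $a$ is bounded too.
\end{proof}

Let $\omega=(i_1,\dots,i_l)$ be a word in $\{0,\dots,r\}$. We put $w_0=1$ and
\[
w_\nu=\tau_{i_1}\cdots\tau_{i_\nu},\qquad b_\nu=\gamma_{i_\nu}\big(w_{\nu-1}^{-1}(0)\big)\in\ZZ,\qquad D_\omega=w_l\Delta,
\]
and we define
\begin{equation}\label{eq;word}
g_\omega=\exp(-kb_1f_{i_1})\cdots\exp(-kb_lf_{i_l})\in\Gamma.
\end{equation}
For $\SL_2$ and $\omega=(1,0,1,\dots)$, the numbers $kb_\nu$ are the partial quotients in \eqref{eq;lambert}.

\begin{prop}\label{prop;return}
The elements $\exp(\xi(D_\omega))\exp(E/k)\,g_\omega$ lie in a compact subset of $G$ which does not depend on $\omega$.
\end{prop}

\begin{proof}
We start from $\exp(sE)$ and apply Lemma \ref{lem;gauge} with $i=i_1,\dots,i_l$ in turn. The result is a $w_l^{-1}(0)$-solution $P$ with
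\[
P(-1/k)^{-1}=n_{i_l}\Big(\frac{-1}{kb_l}\Big)\cdots n_{i_1}\Big(\frac{-1}{kb_1}\Big)\exp(E/k)\,g_\omega.
\]
These elements are bounded by Lemma \ref{lem;bounded}. We have
\[
n_i\Big(\frac{-1}{kb}\Big)=n_i(\pm1)\exp\big(\log(k|b|)\alpha_i^\vee\big).
\]
Moving the elements $n_i(\pm1)$ to the left, we find that the product of the first $l$ factors lies in
\[
K\exp\Big(\sum_{\nu=1}^l\log(k|b_\nu|)\,\beta_\nu^\vee\Big),
\]
where $\beta_\nu$ is the image of $\alpha_{i_\nu}$ under the linear part of $w_{\nu-1}$. The affine root $\gamma_{i_\nu}\circ w_{\nu-1}^{-1}$ equals $b_\nu-\beta_\nu$. It is positive on $w_{\nu-1}\Delta$ and negative on the adjacent alcove $w_\nu\Delta$. So the last sum is $\xi(D_\omega)$ by \eqref{eq;jump}.
\end{proof}

\section{Distance to the base point}\label{sec;dist}

In this section we prove \eqref{eq;main}. Let $V$ be a $\QQ$-representation of $\bG$ with a $\Gamma$-invariant lattice $V_\ZZ$. The operator norm of an element of $G$ grows at most exponentially with its distance from the identity. So there is $C_1>0$ such that
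\begin{equation}\label{eq;short}
\|gv\|\gg\exp\big(-C_1\dist(g\Gamma,o)\big)\qquad(g\in G,\ 0\ne v\in V_\ZZ).
\end{equation}
We fix such lattices in the $r$ fundamental representations. For each of the finitely many Borel subgroups $\mathbf B\supset\mathbf S$, we fix highest weight vectors $v_1,\dots,v_r$ for $\mathbf B$ in these lattices.

\begin{lemma}\label{lem;flag}
There is $c_1>0$ with the following property. For all $\mathbf B$, all $g\in G$ and all $X\in\La$, there is an index $l$ such that
\[
\|gv_l\|\ll e^{-c_1|X|}\max\big\{\|\exp(X)gv_l\|,\ \|\exp(-X)gv_l\|\big\}.
\]
\end{lemma}

\begin{proof}
Let $\lambda_l$ be the weight of $v_l$. For $w\in W$, let $\pi_{w,l}$ be the orthogonal projection to the weight space of $w\lambda_l$. The function
\[
g\longmapsto\max_{w\in W}\ \min_l\frac{\|\pi_{w,l}(gv_l)\|}{\|gv_l\|}
\]
is continuous on the compact space $\bG(\CC)/\mathbf B(\CC)$. It is positive, because $\pi_{w,l}(gv_l)\ne0$ for all $l$ when $g$ lies in the Bruhat cell $\mathbf Bw\mathbf B$. So it is bounded below. Hence for each $g$ there is $w$ such that
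\[
\|\exp(\pm X)gv_l\|\gg e^{\pm w\lambda_l(X)}\|gv_l\|\qquad\text{for all }l.
\]
The weights $w\lambda_l$ form a basis of $\La^*$, so $|w\lambda_l(X)|\ge c_1|X|$ for some $l$.
\end{proof}

\begin{proof}[Proof of \eqref{eq;main}]
By Proposition \ref{prop;return}, the set $\exp(\cR)x$ is bounded. Since the metric is right invariant, $\exp(X)$ moves every point of $\ggm$ by at most $|X|$. This gives the upper bound.

For the lower bound, let $H\in\La$. By Lemma \ref{lem;cover} there is a vertex $v$ with $H\in Z_v$. Choose a word $\omega$ such that $v$ is a vertex of $D_\omega$, and let $J$ be as in \eqref{eq;star}. The roots $-\alpha_i$ with $i\in J$ are linearly independent, so they are positive for some Borel subgroup $\mathbf B\supset\mathbf S$. Let $v_1,\dots,v_r$ be its highest weight vectors. Then $f_iv_l=0$ for all $i\in J$ and all $l$. Put $y=\exp(E/k)g_\omega$.

Every alcove $D$ with vertex $v$ equals $D_{\omega'}$, where $\omega'$ is obtained from $\omega$ by appending letters from $J$. By \eqref{eq;word} we have $g_{\omega'}v_l=g_\omega v_l$. So Proposition \ref{prop;return} gives $\|\exp(\xi(D))yv_l\|\ll1$. The function $H'\mapsto\|\exp(H')yv_l\|^2$ is a sum of exponentials with nonnegative coefficients, and so it is convex. Therefore
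\begin{equation}\label{eq;convex}
\|\exp(H')yv_l\|\ll1\qquad\text{for all }H'\in Z_v\text{ and all }l.
\end{equation}

Write $H$ as a convex combination of the points $\xi(D)$. As there are at most $|W|$ of them, some $\xi(D_0)$ has coefficient at least $1/|W|$. Put $X=(\xi(D_0)-H)/|W|$. Then $H+X$ and $H-X$ are again convex combinations of these points, and $|X|\ge d(H,\cR)/|W|$. By \eqref{eq;convex} and Lemma \ref{lem;flag} with $g=\exp(H)y$, there is $l$ such that
\[
\|\exp(H)yv_l\|\ll\exp\big(-c_1d(H,\cR)/|W|\big).
\]
Since $y\Gamma=x$, the lower bound follows from \eqref{eq;short}.
\end{proof}

\section{Divergence of the trajectories}

In this section we complete the proof of Theorem \ref{thm;split}. We first show that rays in the boundary of the positive chamber keep away from the return set. The reason is that a proper Levi subsystem has a smaller Coxeter number.

\begin{prop}\label{prop;wall}
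Let $Y\ne0$ lie in the closed positive Weyl chamber, and suppose that $\alpha_i(Y)=0$ for some $1\le i\le r$. Then $d(tY,\cR)\gg\log t$ for all large $t$.
\end{prop}

\begin{proof}
Let $t$ be large and suppose that $|\xi(p)-tY|\le\log t$. It suffices to prove that $|\alpha_i(\xi(p))|\gg\log t$. By Lemma \ref{lem;xi}(1) we have $\log|p|\asymp\log t$, and $p/|p|$ tends to $Y/|Y|$ as $t\to\infty$. Let
\[
\Phi_0=\{\alpha\in\Phi:\alpha(Y)=0\},\qquad\Sigma=\{\alpha\in\Phi:\alpha(Y)>0\}.
\]
Thus $\Sigma$ is the set of positive roots outside $\Phi_0$, and $\alpha(p)\asymp|p|$ for $\alpha\in\Sigma$. The roots in $-\Sigma$ do not contribute to $\xi(p)$.

Let $\alpha\in\Phi_0$. The reflection $s_\alpha$ fixes $tY$, so $|\xi(s_\alpha p)-\xi(p)|\ll\log|p|$ by Lemma \ref{lem;xi}(2). Then $\alpha(p)=O(1)$ by Lemma \ref{lem;xi}(3). So the roots in $\Phi_0$ contribute $O(1)$ to $\xi(p)$.

For $\alpha\in\Sigma$, let $z_\alpha$ be the least element of $\ZZ+(\hgt\alpha)/h$ which is at least $\alpha(p)/h$. By Stirling's formula, the coefficient of $\alpha^\vee$ in \eqref{eq;xi} is $S(z_\alpha)+O(1)$, where
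\[
S(z)=z\log(kh)+\big(z-\tfrac12\big)\log z-z.
\]
The reflection $s_i=s_{\alpha_i}$ permutes $\Sigma$ and changes the sign of $\alpha_i(\alpha^\vee)$. We have $z_\alpha-z_{s_i\alpha}=O(1)$, because $\alpha_i(p)=O(1)$. Also $S'(z)=\log|p|+O(1)$ for $z\asymp|p|$. It follows that
\begin{align*}
\alpha_i(\xi(p))
&=\frac12\sum_{\alpha\in\Sigma}\alpha_i(\alpha^\vee)\big(S(z_\alpha)-S(z_{s_i\alpha})\big)+O(1)\\
&=\mu\log|p|+O(1),\qquad\text{where }\mu=\sum_{\alpha\in\Sigma}z_\alpha\,\alpha_i(\alpha^\vee).
\end{align*}

Let $\Phi'$ be the irreducible component of $\Phi_0$ containing $\alpha_i$, and let $h'$ be its Coxeter number. Since $Y$ is dominant, $\Phi'$ is generated by simple roots of $\Phi$, so its highest root has height $h'-1$ in $\Phi$. It is not the highest root of $\Phi$, which is positive on $Y$. Hence $0<h'<h$.

We apply \eqref{eq;coxeter} to $\rho^\vee$ in $\Phi$, and to the orthogonal projection of $\rho^\vee$ in $\Phi'$. The other components of $\Phi_0$ are orthogonal to $\alpha_i$. This gives
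\[
h\mu\equiv\sum_{\alpha\in\Sigma}\hgt(\alpha)\,\alpha_i(\alpha^\vee)=h-h'\not\equiv0\pmod h.
\]
So $|\mu|\ge1/h$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;split}]
The inequality \eqref{eq;main} has been proved, and we check the four conclusions of Theorem \ref{t-main}. Conclusion (3) follows from \eqref{eq;main} and Proposition \ref{prop;sparse}.

For (1), let $\Omega\subset\ggm$ be compact. By \eqref{eq;main} there is $L$ such that $\exp(tY)x\in\Omega$ implies $d(tY,\cR)\le L$. For large $T$, cover $[T,2T]$ by $O(T/\log T)$ intervals of length $(\log T)/(4|Y|)$. By Proposition \ref{prop;sparse}, at most $N$ points of $\cR$ come within distance $L$ of $tY$ while $t$ ranges over one interval. So each interval contributes time at most $2LN/|Y|$. Summing over dyadic ranges gives (1).

For (2), the estimate $\dist(\exp(tY)x,o)\asymp\log t$ on the boundary of the chamber follows from \eqref{eq;main}, Proposition \ref{prop;wall} and conclusion (3). Next, consider the open sets
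\[
\mathcal O_n=\{Y\in\La:d(tY,\cR)<1\text{ for some }t\ge n\}.
\]
They are dense, since $\xi(uY)/(u\log u)\to Y$ as $u\to\infty$ by Lemma \ref{lem;xi}(1). For $Y\in\bigcap_n\mathcal O_n$ the trajectory is not divergent, by \eqref{eq;main}.

For (4), note that $\cR$ is unbounded while $\exp(\cR)x$ is bounded. So $Ax$ is not divergent, and the set of limits is nonempty. Suppose that $H_n\to\infty$ and $\exp(H_n)x\to y$. Then $d(H_n,\cR)$ is bounded by \eqref{eq;main}. The set $\cR-H_n$ has at most $N$ points of norm at most $\log|H_n|$. After passing to a subsequence and enumerating these points, we may assume that each of them converges or tends to infinity. The finite limits form a nonempty finite set $\mathcal S$, and $d(H+H_n,\cR)\to d(H,\mathcal S)$ for every $H$. Hence
\[
\dist(\exp(H)y,o)\ge c\,d(H,\mathcal S)-C\qquad(H\in\La),
\]
so $Ay$ is divergent. By Tomanov and Weiss \cite{TW}, every divergent $A$-orbit in the quotient of a $\QQ$-split semisimple group meets $\bG(\QQ)\Gamma/\Gamma$. So there are only countably many such orbits.
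\end{proof}

\begin{remark}
The theorems above do not improve the known bounds on Hausdorff dimension, and they leave two questions about $x$ open. First, for a given regular $Y$, the inequality \eqref{eq;main} shows that the trajectory diverges exactly when $d(tY,\cR)\to\infty$, but we have not determined when this happens. Second, the theorem of \cite{GS} also covers flows with a unipotent part. A unipotent part can move a point by a distance of order $\log t$, which is the order of the gaps in $\cR$. So our argument does not decide whether $x$ is divergent on average for those flows.
\end{remark}

\end{document}
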